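\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}

\title{Phases of QCD$_3$ with an Arbitrary Mass Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single rule for the phases of QCD$_3$ with an arbitrary Hermitian mass matrix, and hence with any number of flavor groups. Once the masses are ordered, each phase is fixed by one integer. We find this integer in closed form from the bosonic duals near the equal-mass line, and from the large $N$ expansion for masses of any size. We prove that the tree-level vacua of the duals break at most one flavor group for every renormalizable flavor-invariant interaction, barring accidental flat directions, and that this fails at eighth order in the fields. We also derive a restriction on the phase diagram which uses neither duality nor positivity of the measure, and so holds at any Chern-Simons level.
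\end{abstract}

\section{Introduction}

Bosonization has led to a detailed picture of the infrared behavior of Chern-Simons gauge theories in 2+1 dimensions. For $N_f\le k$ the basic conjecture is \cite{Aharony,HS,BHS}
\begin{equation}\label{eq:dual}
SU(N)_{-k+N_f/2}\text{ with }N_f\ \psi\quad\leftrightarrow\quad U(k)_N\text{ with }N_f\ \phi .
\end{equation}
Komargodski and Seiberg \cite{KS} extended it to $0<k<N_f<N_\star$, where the upper limit $N_\star$ is not known. In their proposal, quarks with a common mass $m$ pass through two transitions $m_-<m_+$, each with its own dual:
\begin{equation}\label{eq:KS}
SU(N)_{-k+N_f/2}\text{ with }N_f\ \psi\quad\leftrightarrow\quad
\begin{cases}
U(k)_N\text{ with }N_f\ \phi & m\simeq m_-\\
U(N_f-k)_{-N}\text{ with }N_f\ \tilde\phi & m\simeq m_+ .
\end{cases}
\end{equation}
For $m_-<m<m_+$ the quark bilinear condenses. The low energy theory is a sigma model on $\cM(N_f,k)$ with a Wess-Zumino term $N\Gamma$ of the type introduced in \cite{FRY}, where
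\begin{equation}
\cM(n,l)=\frac{U(n)}{U(l)\times U(n-l)} .
\end{equation}
In the 't~Hooft limit, Armoni, Dumitrescu, Festuccia and Komargodski \cite{ADFK} found instead a sequence of $N_f+1$ vacua separated by first order transitions.

Unequal masses have so far been treated one case at a time. Baumgartner \cite{B1} and Argurio, Bertolini, Mignosa and Niro \cite{ABMN} obtained the diagrams for two flavor groups, and Khalil and Tatar \cite{KT} those for three. Two groups at large $N$ were studied in \cite{B2}, which resolves the transitions when both masses are of order $1/N$. It was observed in \cite{B1} that the case-by-case method becomes exponentially harder as groups are added. That paper also asked why there is no \emph{double condensation}, meaning a vacuum which spontaneously breaks two flavor groups at once; how the sigma model knows the sign of a quark mass; and whether anything like the Vafa-Witten theorem \cite{VW} survives at nonzero level. Double condensation is known to be absent for the quartic dual potential with two groups \cite{ABMN}, and a general argument was requested again in \cite{B2}.

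In this paper we allow the mass matrix to be arbitrary. There are three results.
\begin{enumerate}
\item Every phase takes the form \eqref{eq:phase} and is selected by the counting rule \eqref{eq:rule}. This gives the phases and critical theories for any number of groups. At large $N$ it gives the whole diagram, including regions where heavy and light quarks coexist.
\item The form \eqref{eq:phase}, and with it the absence of double condensation, holds for the general sextic dual potential (Theorem \ref{thm:scalar}). The degree six is optimal.
\item In the fermionic theory itself, a gapped phase connected to the large mass region is confined to a definite wedge of mass space (Theorem \ref{thm:exact}). If all gapped phases are of this kind, at most one flavor group can carry a Wess-Zumino term (Corollary \ref{cor:WZ}).
\end{enumerate}
At finite $N$ the first two results have the same input as \cite{B1,ABMN,KT}: the conjectures \eqref{eq:dual} and \eqref{eq:KS}, with the scalar potential treated at tree level. At large $N$ the input is that of \cite{ADFK}. The third result needs neither.

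The phase diagram is presented in section \ref{sec:phases}. Section \ref{sec:scalar} derives it from the scalar theories. Section \ref{sec:noscalar} contains the arguments which make no use of scalars, and section \ref{sec:conclusion} discusses what remains open.

\section{Constructing the Phase Diagram}\label{sec:phases}

We follow the conventions of \cite{B1}, so that making $p$ quarks heavy and positive and the rest heavy and negative leaves $SU(N)_{p-k}$. Time reversal sends $k\to N_f-k$, so we may take $k>0$. The mass matrix $M$ has eigenvalues
\begin{equation}
m_1\ge m_2\ge\dots\ge m_{N_f}
\end{equation}
with mean $\bar m$. Equal eigenvalues form $r$ groups of sizes $f_1,\dots,f_r$, and the flavor symmetry is $\prod_a U(f_a)$. We write $s_a=f_1+\dots+f_a$ and $s_0=0$.

Given an integer $0\le p\le N_f$, choose $a$ with $s_{a-1}\le p\le s_a$ and define the phase
\begin{equation}\label{eq:phase}
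\cP_p:\qquad SU(N)_{p-k}\ \otimes\ \big[\,\cM(f_a,\,p-s_{a-1})+N\Gamma\,\big].
\end{equation}
If $p$ falls between two groups, the Grassmannian is a point and the phase is gapped. To specify the topological term, let $Z$ be an $N_f\times p$ matrix whose orthonormal columns span the first $a-1$ groups together with a $(p-s_{a-1})$-plane in group $a$. This plane is the sigma model field. In a background flavor gauge field $A$ the term is
\begin{equation}\label{eq:WZ}
N\,\CS[\cA_Z],\qquad \cA_Z=Z^\dagger AZ+iZ^\dagger dZ,\qquad
\CS[A]=\frac1{4\pi}\tr\Big(AdA-\frac{2i}{3}A^3\Big).
\end{equation}
At $A=0$ this is $N\Gamma$. When $A$ is diagonal and $Z$ is constant and spans the first $p$ flavors, it is $\frac{N}{4\pi}\sum_{i\le p}A_idA_i$.

Our rule is that, away from transitions, the theory is in the phase $\cP_p$ with
\begin{equation}\label{eq:rule}
p=\#\{\,j:\ t_j(M)>0\,\}.
\end{equation}
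The thresholds $t_j$ are given in \eqref{eq:tbounded}, \eqref{eq:tviolated} and \eqref{eq:tlargeN} below. The first two are derived in sections \ref{sec:quartic} and \ref{sec:sigma} for small mass splittings and the usual quartic potentials.

\subsection{Flavor Bounded Case}

Let $N_f\le k$, and let $m_-$ be the critical mass in \eqref{eq:dual}. Under $\bar\psi\psi\leftrightarrow-\phi^\dagger\phi$ the scalar mass-squared matrix is $-Y^-$, where to linear order
\begin{equation}\label{eq:Y}
Y^-=z_-(\bar m-m_-)+z'_-(M-\bar m),\qquad z_-,z_-'>0 .
\end{equation}
Its eigenvalues $y^-_j$ have the same order and degeneracies as the $m_j$. If $\rho_-$ is the ratio of the double trace quartic coupling to the single trace one, then
\begin{equation}\label{eq:tbounded}
t_j=y^-_j-\rho_-\sum_{i<j}(y^-_i-y^-_j).
\end{equation}
These thresholds are equal within a group and strictly decreasing from one group to the next. As $\bar m$ increases, $p$ therefore runs through $s_0,s_1,\dots,s_r$.

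To describe the full $r$-dimensional diagram, fix the labels of the groups and let their masses take every order. For a set $S$ of groups put $f_S=\sum_{a\in S}f_a$. There is one phase for each $S$,
\begin{equation}\label{eq:T}
T_S:\qquad SU(N)_{f_S-k},
\end{equation}
occurring when the groups in $S$ have the largest masses. For $a\notin S$, the wall between $T_S$ and $T_{S\cup a}$ hosts $U(k-f_S)_N$ with $f_a$ scalars. All $2^r$ phases meet at $Y^-=0$.

\subsection{Flavor Violated Case}

Now let $k<N_f<N_\star$. Define $Y^+$ as in \eqref{eq:Y}, with $m_+$ and positive constants $z_+,z'_+$. The mass-squared matrix of $\tilde\phi$ is $+Y^+$, and its ratio of quartic couplings is $\rho_+$. The thresholds are
\begin{equation}\label{eq:tviolated}
t_j=\begin{cases}
y^-_j-\rho_-\sum_{i<j}(y^-_i-y^-_j) & j\le k\\[4pt]
y^+_j+\rho_+\sum_{i>j}(y^+_j-y^+_i) & j>k .
\end{cases}
\end{equation}
The first $k$ change sign near $m_-$ and the others near $m_+$. Two of them change sign together exactly when they belong to the same group and the same line of \eqref{eq:tviolated}. As $\bar m$ increases, $p$ therefore runs through $\{s_0,\dots,s_r\}\cup\{k\}$. The phases which fill open regions are the $T_S$ of \eqref{eq:T} and
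\begin{equation}\label{eq:G}
G_{S,a}:\qquad \cM(f_a,k-f_S)+N\Gamma,\qquad a\notin S,\quad f_S<k<f_S+f_a .
\end{equation}
On the way from $T_S$ to $T_{S\cup a}$ we meet the critical theories
\begin{subequations}\label{eq:walls}
\begin{align}
&U(k-f_S)_N\text{ with }f_a\ \phi &&\text{if }f_S<k,\\
&U(f_S+f_a-k)_{-N}\text{ with }f_a\ \tilde\phi &&\text{if }f_S+f_a>k .
\end{align}
\end{subequations}
If only one condition holds, the transition is direct. If both hold, $G_{S,a}$ lies between the two walls.

The other transitions occur at $p=k$, when masses cross. Suppose a set $B$ of groups becomes degenerate, the groups in $S$ lie above it, and $f_S<k<f_S+f_B$. Then \eqref{eq:phase} gives the enlarged Grassmannian $\cM(f_B,k-f_S)$. The condensate jumps from one submanifold of it to another as the masses cross, so these transitions are first order.

The result has a simple picture. Record how many of the first $p$ flavors lie in each group as a point $(l_1,\dots,l_r)$ of the box $\prod_a[0,f_a]$, and slice the box by the hyperplane $\sum_a l_a=k$. The $T_S$ are the corners of the box, and the $G_{S,a}$ are the points where an edge is cut. The faces of the slice are the enlarged Grassmannians. The two pieces of the box belong to the two duals in \eqref{eq:KS}.

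We can check this list far from the equal-mass line. Send the masses in $S$ to $+\infty$ and all others, except that of group $a$, to $-\infty$. What remains is a one-group theory with $(N_f,k)$ replaced by $(f_a,k-f_S)$. Provided it lies below its own $N_\star$, \eqref{eq:dual}, its time reverse and \eqref{eq:KS} give precisely \eqref{eq:T}, \eqref{eq:G} and \eqref{eq:walls}. This matches all $r\,2^{r-1}$ such limits.

\subsection{Counting the Grassmannians}

Each of the $r!$ orderings of the masses contains exactly one phase with $p=k$. A trivially gapped phase $T_S$, with $f_S=k$, belongs to the orderings which begin with $S$. A phase $G_{S,a}$ belongs to those which begin with $S$ and continue with $a$. Hence
\begin{equation}\label{eq:sum}
\sum_{S:\,f_S=k}|S|!\,(r-|S|)!\ +\sum_{G_{S,a}}|S|!\,(r-1-|S|)!\ =\ r!\,.
\end{equation}
The weight in the second sum is smallest at $|S|=\lfloor (r-1)/2\rfloor$, so
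\begin{equation}\label{eq:bound}
\#\{G_{S,a}\}\le r\binom{r-1}{\lfloor (r-1)/2\rfloor}.
\end{equation}
Equality holds for $f_a=2$ and $k=2\lfloor (r-1)/2\rfloor+1$. The counting argument is Lubell's \cite{Lubell}, and \eqref{eq:bound} is O'Neil's bound on the number of edges of a cube cut by a hyperplane \cite{ONeil}.

For $r=2$ every weight in \eqref{eq:sum} is one, so the off-diagonal Grassmannians and the trivial phases always number two in total. This accounts for the disappearance and reappearance of Grassmannians seen in \cite{B1}, and \eqref{eq:T}, \eqref{eq:G} and \eqref{eq:walls} reproduce all six diagrams there.\footnote{Three theories listed in \cite{B1} differ from ours and appear to be misprints. For $f,F>k$ the II--VI theory should have level $-N$. For $f=k<F$, phase IV should be $SU(N)_{F-k}$ and the VI--IV theory should have $F$ scalars.} For $r=3$ the slice is a polygon with three to six sides. These are the diagrams of \cite{KT}, which have three to six sigma model regions and equally many sigma model planes.

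As a new example take $(f_a)=(1,2,2,3)$ and $k=4$. Two of the sixteen gapped phases are trivial, namely $S=\{1,4\}$ and $\{2,3\}$. There are four $\mathbb{CP}^2$ phases, with $a=4$ and $S=\{2\},\{3\},\{1,2\},\{1,3\}$. There are also four $\mathbb{CP}^1$ phases, with $a=2$ and $S=\{4\},\{1,3\}$, or $a=3$ and $S=\{4\},\{1,2\}$. The sum rule reads $2\cdot4+8\cdot2=24$.

\subsection{Large $N$}\label{sec:largeN}

We now take $N\to\infty$ with $\Lambda=g^2N$, $k$ and $N_f$ fixed. We use the following results of \cite{ADFK}, under the assumptions made there. At order $N$ the flavors are independent, and each has two branches $\tau_i=\pm1$ which are exchanged by time reversal. The stable branch is $\tau_i=\operatorname{sgn}m_i$, and at $m_i=0$ the two have opposite nonzero condensates. A vacuum with $p$ plus signs contains $SU(N)_{p-k}$, and a group containing both signs gives a Grassmannian. At order $N^0$, massless flavors interact through a positive multiple of $(\sum_i\tau_i)^2$. We take the amplitudes to be continuous in the masses along each branch.

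Let $K=N_f/2-k$. The flavor-dependent vacuum energy comes from the disk, the disk with one Chern-Simons insertion, and the annulus. The first two involve one flavor and the last involves two. Time reversal flips $K$, all $m_i$ and all $\tau_i$, so through order $N^0$ the energy must have the form
\begin{equation}\label{eq:E}
E=N\sum_i e(\tau_im_i)+K\sum_i\tau_i\,d(\tau_im_i)
+\sum_{i,j}\big[c(\tau_im_i,\tau_jm_j)+\tau_i\tau_j\,h(\tau_im_i,\tau_jm_j)\big].
\end{equation}
Here $c$ and $h$ are symmetric, and none of the four functions depends on $N$, $N_f$ or $k$. Define
\begin{equation}
\sigma=-2Ne'(0)>0,\qquad b=2d(0),\qquad \Delta(x)=4h(0,x),
\end{equation}
so that $\Delta(0)>0$. We claim that \eqref{eq:rule} holds for masses of any size, with
\begin{equation}\label{eq:tlargeN}
t_j=\sigma m_j-bK-\sum_{i<j}\Delta(|m_i|)+\sum_{i>j}\Delta(|m_i|)
\end{equation}
up to corrections which shift the walls by $o(\Lambda/N)$.

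Putting a flavor on the wrong branch costs an energy of order $N$, which becomes $\sigma|m_i|$ for small $m_i$. The other terms in \eqref{eq:E} can pay for this only if $m_i=O(\Lambda/N)$. Call such flavors light. All other flavors have $\tau_j=\operatorname{sgn}m_j=\operatorname{sgn}t_j$, as claimed.

For the light flavors we may set the masses to zero in $c$, $d$ and $h$. If $P$ projects onto the light flavors with $\tau=+1$, their energy is $-\sigma\tr(MP)$ plus a function of the rank of $P$. By Lemma \ref{lem:align} below, the plus signs go to the largest masses, so the only candidates are the $\cP_p$. Passing from $\cP_{p-1}$ to $\cP_p$ flips $\tau_p$, with $\tau_i=+1$ for $i<p$ and $\tau_i=-1$ for $i>p$. Substituting in \eqref{eq:E} gives $E_{p-1}-E_p=t_p$. For consecutive light flavors
\begin{equation}\label{eq:gapN}
t_j-t_{j+1}=\sigma(m_j-m_{j+1})+2\Delta(0)>0 .
\end{equation}
So $E_p$ decreases while $t_p>0$ and increases afterwards, which establishes the claim. The Wess-Zumino term is fixed by Corollary \ref{cor:WZ}.

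Since \eqref{eq:gapN} is strict even inside a group, $p$ changes one unit at a time, through first order transitions. Every integer point on every edge of the box is now a phase. Heavy quarks move all walls of the light quarks by a common amount, set by the single function $\Delta$. A very heavy quark just shifts $K$ by $\pm\frac12$, so $\Delta(\infty)=b/2$. For two light groups we recover the diagram of \cite{B2}.

\subsection{Summary}

With $r$ flavor groups, the phases which fill open regions are as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & allowed $p$ & gapped phases & Grassmannian phases\\ \hline
$N_f\le k$ & $s_0,\dots,s_r$ & $2^r$ & none\\
$k<N_f<N_\star$ & $s_0,\dots,s_r$ and $k$ & $2^r$ & one for each cut edge\\
large $N$ & $0,1,\dots,N_f$ & $2^r$ & $2^{r-1}(N_f-r)$
\end{tabular}
\end{center}
The number of phases does grow exponentially. Finding the phase at a given $M$, however, requires only sorting the masses and checking $N_f$ signs.

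\section{Scalar Potentials}\label{sec:scalar}

We write the scalars of the first dual as a $k\times N_f$ matrix $\phi$, with
\begin{equation}\label{eq:L}
\mathcal L=|D\phi|^2+N\,\CS[c]-V,\qquad D\phi=d\phi-ic\,\phi+i\phi A .
\end{equation}
Up to gauge transformations, a constant $\phi$ is determined by $X=\phi^\dagger\phi$. This can be any positive semidefinite matrix of rank at most $k$. The potential is
\begin{equation}\label{eq:V}
V=W(X)-\tr(YX),
\end{equation}
where $Y=Y^-$ and $W$ is $U(N_f)$ invariant. Interactions which break flavor are added in section \ref{sec:robust}.

\subsection{Alignment}

The first step is a standard rearrangement argument. For projectors it is Ky Fan's maximum principle \cite{Fan}.

\begin{lemma}\label{lem:align}
Let $X$ minimize \eqref{eq:V} over a $U(N_f)$-invariant set of Hermitian matrices, with $W$ any invariant function. Then $X$ and $Y$ can be diagonalized together so that $x_1\ge\dots\ge x_{N_f}$ and $y_1\ge\dots\ge y_{N_f}$.
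\end{lemma}

\begin{proof}
Under $X\to e^{i\epsilon H}Xe^{-i\epsilon H}$ the potential changes at first order by $-i\epsilon\tr(H[X,Y])$. This vanishes for all Hermitian $H$, so $[X,Y]=0$. In a common eigenbasis, exchanging $x_i$ and $x_j$ changes $V$ by $(y_i-y_j)(x_i-x_j)$, which cannot be negative. Thus $y_i>y_j$ implies $x_i\ge x_j$. Within an eigenspace of $Y$ we are free to order the $x_i$.
\end{proof}

If $X$ has rank $p$, the scalars which condense are therefore the first $p$.

\subsection{Absence of Double Condensation}

Sextic interactions are renormalizable in three dimensions, and they are needed to describe the large $N$ theory \cite{ADFK}. In terms of the elementary symmetric polynomials $e_1,e_2,e_3$ of the $x_i$, the most general invariant potential of degree six in $\phi$ is
\begin{equation}\label{eq:sextic}
W=w(e_1)+(\alpha+\beta e_1)\,e_2+\gamma\,e_3 ,
\end{equation}
with $w$ a cubic polynomial. For example $\tr X^2=e_1^2-2e_2$ and $\tr X^3=e_1^3-3e_1e_2+3e_3$.

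\begin{theorem}\label{thm:scalar}
Let $W$ be given by \eqref{eq:sextic}, let $Y$ be arbitrary, and let $X$ be a global minimum of \eqref{eq:V} of rank $p$. Assume any one of the following:
\begin{enumerate}
\item[(i)] $\beta\ne0$;
\item[(ii)] $\beta=\gamma=0$ and $\alpha\ne0$;
\item[(iii)] $X$ is isolated among the minima, up to flavor rotations.
\end{enumerate}
Then the vacuum has the TFT, Goldstone manifold and topological term of $\cP_p$. In particular, at most one factor $U(f_a)$ is spontaneously broken.
\end{theorem}

\begin{proof}
We first show that the nonzero eigenvalues within a group are equal. Suppose instead that $y_i=y_j$ and $x_i>x_j>0$. Hold the other eigenvalues fixed, and call their symmetric polynomials $e'_n$. Then $u=x_i+x_j$ and $v=x_ix_j$ are good local coordinates. They are unconstrained, because small variations do not change the rank.\footnote{Varying symmetric polynomials in place of eigenvalues is a familiar device in the study of symmetric inequalities, see \cite{Riener}.} We have
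\begin{equation}
e_1=u+e_1',\qquad e_2=v+ue_1'+e_2',\qquad e_3=ve_1'+ue_2'+e_3' .
\end{equation}
The mass term depends only on $u$, so
\begin{equation}
V=V_0(u)+v\,\big[\alpha+\beta(u+e_1')+\gamma e_1'\big].
\end{equation}
The Hessian in $(u,v)$ has determinant $-\beta^2$, so a minimum requires $\beta=0$. This contradicts (i). Stationarity in $v$ then gives $\alpha+\gamma e_1'=0$, which contradicts (ii). Finally, $V$ is now independent of $v$. This gives a curve of minima with different spectra, which contradicts (iii).

By Lemma \ref{lem:align}, $x_i>0$ exactly for $i\le p$. Let $s_{a-1}\le p\le s_a$. Then $X$ is a positive multiple of the identity on each group before $a$, and vanishes on each group after $a$. On group $a$ it is a multiple of a projector of rank $p-s_{a-1}$. Its flavor orbit is therefore $\cM(f_a,p-s_{a-1})$.

Along this orbit we can take the first $p$ rows of $\phi$ to be $\operatorname{diag}(\sqrt{x_i})\,Z^\dagger$ and the others to vanish. The unbroken gauge group is $U(k-p)$, with gauge field $c'$. The other components of $c$ are massive. At leading order in derivatives they are found by extremizing $|D\phi|^2$. Since $\cA_Z$ commutes with $\operatorname{diag}(\sqrt{x_i})$, this gives $c=\cA_Z\oplus c'$. Hence
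\begin{equation}
N\,\CS[c]=N\,\CS[\cA_Z]+N\,\CS[c'] .
\end{equation}
The first term is \eqref{eq:WZ}. The second is $U(k-p)_N$, which is level-rank dual to $SU(N)_{p-k}$ \cite{HS}.
\end{proof}

The second dual works in the same way. Its Chern-Simons terms are $-N\,\CS[\tilde c]+N\,\CS[A]$, where the counterterm is fixed by matching to large positive quark masses. Since $Y$ is replaced by $-Y^+$, it is now the last $N_f-p$ flavors which condense, with $p\ge k$. The TFT is $U(p-k)_{-N}\leftrightarrow SU(N)_{p-k}$. The topological term is $N\,\CS[A]-N\,\CS[\cA_{Z^\perp}]$, where $Z^\perp$ spans the orthogonal complement of $Z$. Now $A$ and $\cA_Z\oplus\cA_{Z^\perp}$ are two connections on the same bundle, so their Chern-Simons actions differ by the integral of a gauge invariant local term. We again obtain \eqref{eq:WZ}. In particular the two duals give the same $\cP_k$ for every $M$.

Degree six is optimal. Take $k=3$, $N_f=4$ and the octic potential
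\begin{equation}\label{eq:octic}
W=\tr\big[(X-1)^2(X-2)^2\big]+(\tr X-4)^2 .
\end{equation}
One eigenvalue must vanish, so $W\ge4$, with equality only for the spectrum $(2,1,1,0)$. Now add a small $Y=\operatorname{diag}(y,y,y',y')$ with $y>y'$. The spectrum of the minimum changes only slightly. By Lemma \ref{lem:align} the first group has eigenvalues near $(2,1)$ and the second near $(1,0)$. Both groups are broken, and the vacuum manifold is $\mathbb{CP}^1\times\mathbb{CP}^1$ on an open set of masses.

\subsection{The Quartic Potential}\label{sec:quartic}

To find $p$ we specialize to
\begin{equation}\label{eq:quartic}
W=\frac\lambda2\Big[\tr X^2+\rho\,(\tr X)^2\Big],\qquad \lambda>0,\quad 1+n\rho>0,\quad n=\min(k,N_f).
\end{equation}
This is the range of couplings which gives a stable, maximally Higgsed vacuum at equal masses \cite{ABMN}. By Lemma \ref{lem:align} we may take $X$ diagonal with $x_i=0$ for $i>n$. The Hessian of $V$ in $(x_1,\dots,x_n)$ has eigenvalues $\lambda$ and $\lambda(1+n\rho)$, so $V$ is strictly convex. Its unique minimum on $x_i\ge0$ is characterized by $\partial_iV=0$ where $x_i>0$, and $\partial_iV\ge0$ where $x_i=0$.

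The thresholds \eqref{eq:tbounded} obey
\begin{equation}
t_j-t_{j+1}=(1+j\rho)(y_j-y_{j+1}),\qquad j<n ,
\end{equation}
so they are constant within a group and decrease between groups. Let $p$ be the number of $j\le n$ with $t_j>0$, and set
\begin{equation}\label{eq:sol}
\theta=\frac{\rho}{1+p\rho}\sum_{i\le p}y_i,\qquad
x_i=\frac{y_i-\theta}{\lambda}\quad(i\le p),\qquad x_i=0\quad(i>p).
\end{equation}
Then $\lambda\rho\tr X=\theta$, so $\partial_iV=\lambda x_i+\theta-y_i$, which vanishes for $i\le p$. Moreover
\begin{equation}\label{eq:signs}
y_p-\theta=\frac{t_p}{1+p\rho}>0\quad(p\ge1),\qquad
\theta-y_{p+1}=-\frac{t_{p+1}}{1+p\rho}\ge0\quad(p<n).
\end{equation}
The first relation gives $x_i>0$ for $i\le p$, and the second gives $\partial_iV\ge0$ for $p<i\le n$. So \eqref{eq:sol} is the minimum. This proves \eqref{eq:tbounded} and the first line of \eqref{eq:tviolated}. For the second line, replace $Y$ by $-Y^+$ and reverse the order of the flavors. Flavor $j>k$ then condenses exactly when $t_j<0$.

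It remains to find the light fields. The radial modes are massive by strict convexity. Apart from these and the modes eaten by gauge bosons, the fluctuations are the $\phi_{ij}$ with flavor index $j>p$. Expanding $V$ to second order gives
\begin{equation}\label{eq:masses}
\text{mass}^2(\phi_{ij})=\begin{cases}
y_i-y_j & i\le p\\
\theta-y_j & i>p .
\end{cases}
\end{equation}
The second line describes fundamentals of $U(k-p)$. By \eqref{eq:signs}, exactly one group of them becomes massless when $t_{p+1}=0$. Together with the same statement for the second dual, this gives \eqref{eq:walls}. No mode becomes massless when two fully condensed or two uncondensed groups exchange their order. This is why the phases depend on $S$ only as a set.

The first line of \eqref{eq:masses} describes the ``singlet scalars'' of \cite{B1}, where a large flavor-breaking quartic coupling was assumed in order to keep them heavy. For two groups this was seen to be unnecessary in \cite{ABMN}. The general reason is that they are pseudo-Goldstone bosons. Rotating flavor $i$ into flavor $j$ by an angle $\vartheta$ gives $|\phi_{ij}|^2=x_i\sin^2\vartheta$ and costs $(y_i-y_j)\,x_i\sin^2\vartheta$. So their mass-squared is $y_i-y_j$ for any $W$, and it vanishes only when they are true Goldstone bosons.

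\subsection{Flavor Breaking Interactions}\label{sec:robust}

Unequal masses also generate interactions which are not $U(N_f)$ invariant. To include them, treat $Y$ as a spurion and add to \eqref{eq:quartic} any real polynomial $R(X,Y)$ in traces of products of $X$ and $Y$. Terms of total degree at most two are already accounted for in \eqref{eq:Y} and \eqref{eq:quartic}, so we take every term of $R$ to have degree at least three. The operator used in \cite{B1} is proportional to $\tr\big([X,Y]^2\big)$ and is of this form. We now show that, for $\epsilon$ small and $\|Y\|<\epsilon$, any minimum of $V$ on $\|X\|<\epsilon$ is still a $\cP_p$ with $p\in\{s_0,\dots,s_r,k\}$.

Rotating $X$ is equivalent to rotating $Y$ the opposite way, so stationarity gives
\begin{equation}
[Y,X]=[Y,\partial R/\partial Y].
\end{equation}
Each term in $\partial R/\partial Y$ has degree at least two. By the Leibniz rule the norm of the right side is at most $C\epsilon\,\|[Y,X]\|$, with $C$ depending only on $R$. So $[X,Y]=0$ once $C\epsilon<1$.

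In a common eigenbasis, $R$ is a polynomial which is symmetric under simultaneous permutations of the $x_i$ and $y_i$. Its change under $x_i\leftrightarrow x_j$ vanishes when $x_i=x_j$ and also when $y_i=y_j$, and so is divisible by both differences. The change in $V$ is thus $(x_i-x_j)(y_i-y_j)(1+O(\epsilon))$, and the ordering of Lemma \ref{lem:align} persists.

Finally, for $y_i=y_j$ the same symmetry gives
\begin{equation}
\partial_iV-\partial_jV=(x_i-x_j)\big(\lambda+O(\epsilon)\big).
\end{equation}
Hence the nonzero eigenvalues in a group are equal. If $x_i>0=x_j$ within one group, then $\partial_jV<0$. At a minimum this is possible only if the rank cannot be increased, that is, if $p=k$.

\section{Constraints without Scalars}\label{sec:noscalar}

\subsection{Mass Deformations of the Sigma Model}\label{sec:sigma}

The duals describe the neighborhoods of $m_\pm$. In between we can use the sigma model on $\cM(N_f,k)$, whose field is the rank $k$ projector $P=ZZ^\dagger$. Such deformations were considered for one flavor in \cite{KS}, and for two and three groups in \cite{ABMN,KT}.

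The traceless part of the condensate is proportional to that of $P$. To first order in the splittings the potential is therefore
\begin{equation}
U(P)=-\sigma\,\tr\big[(M-\bar m)P\big].
\end{equation}
The coefficient $\sigma(\bar m)$ is the order parameter, so it does not vanish for $m_-<\bar m<m_+$. By \eqref{eq:V} it is positive near $m_-$, and hence throughout. Lemma \ref{lem:align} with $X=P$ shows that the minima are the $k$-planes which contain the first $a-1$ groups and lie inside the first $a$, where $s_{a-1}\le k\le s_a$. They form $\cM(f_a,k-s_{a-1})$. Rotating flavor $i\le k$ into flavor $j>k$ costs $\sigma(m_i-m_j)\sin^2\vartheta$, so every direction transverse to this submanifold is massive. The Wess-Zumino term restricts to \eqref{eq:WZ}. The phase is therefore $\cP_k$, which completes the derivation of \eqref{eq:tviolated} along the whole equal-mass line.

This also shows where the sign dependence sought in \cite{B1} comes from. Raising one mass forces that flavor into the plane $P$ and sends $(N_f,k)\to(N_f-1,k-1)$. The Wess-Zumino term then leaves behind $\frac N{4\pi}A_idA_i$. Lowering the mass forces the flavor out of the plane, sends $(N_f,k)\to(N_f-1,k)$, and leaves nothing behind. These are exactly the effects of integrating out a quark of positive or negative mass.

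\subsection{A Restriction at Any Chern-Simons Level}

We now work in the fermionic theory, for any $N$, $k$ and $N_f$, with diagonal masses in any order. The use of quantized responses to constrain phase diagrams is well established, see for example \cite{HKT,DNT}. Here we combine it with the enhanced symmetry at $m_i=m_j$.

Fix a $U(N_f)$-invariant regulator which is independent of $M$. In a gapped vacuum, the effective action for the $U(1)^{N_f}$ background fields contains
\begin{equation}
\frac1{4\pi}\sum_{i,j}\kappa_{ij}\,A_idA_j .
\end{equation}
The matrix $\kappa$ is constant along any continuous family of gapped vacua \cite{CH,CDFKS}. Otherwise, letting the masses vary slowly in spacetime would give a term which is not gauge invariant.

Suppose all masses are large, and let $S$ now denote the set of flavors with positive mass. Integrating out the quarks leaves pure gauge theory at level $|S|-k$, which as usual we take to be gapped. The $SU(N)$ field is traceless and has no mixed Chern-Simons term with the $A_i$. With our choice of counterterms,
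\begin{equation}\label{eq:kappa}
\kappa_{ij}=N\delta_{ij}\quad(i\in S),\qquad \kappa_{ij}=0\quad(i\notin S).
\end{equation}
We call a vacuum \emph{semiclassical of type $S$} if it can be reached from this region by varying the masses along a continuous family of gapped vacua. It may itself be strongly coupled.

\begin{theorem}\label{thm:exact}
A semiclassical vacuum of type $S$ can exist only where
\begin{equation}\label{eq:wedge}
m_i>m_j\qquad\text{for all } i\in S,\ j\notin S .
\end{equation}
\end{theorem}

\begin{proof}
The inequality holds in the large mass region. If it fails anywhere along the family, then $m_i=m_j$ at some point of the family. There the theory has an $SU(2)$ symmetry rotating these two flavors. The vacuum is gapped, so by Goldstone's theorem this symmetry is unbroken. One of its elements exchanges the currents which couple to $A_i$ and $A_j$, so $\kappa_{ii}=\kappa_{jj}$. But $\kappa$ is constant along the family, and \eqref{eq:kappa} gives $\kappa_{ii}-\kappa_{jj}=N$.
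\end{proof}

For ordered masses, \eqref{eq:wedge} requires $S=\{1,\dots,p\}$ with $p$ falling between two groups. So the gapped $\cP_p$ are the only semiclassical vacua possible, anywhere in mass space. Equation \eqref{eq:kappa} also shows that different sets $S$ give different phases even when their TFTs agree. Unlike the Vafa-Witten theorem, this argument does not show that a symmetric vacuum exists. On the other hand it makes no use of a positive measure.

The theorem also constrains symmetry breaking.

\begin{corollary}\label{cor:WZ}
Consider a vacuum whose unbroken flavor symmetry is the stabilizer of $\langle\bar\psi\psi\rangle$ and whose only massless fields are the Goldstone bosons. Suppose that a small generic splitting of the masses turns it into a semiclassical vacuum. Then for some $p$ its TFT is $SU(N)_{p-k}$ and its topological term is \eqref{eq:WZ}. In particular at most one flavor group carries a Wess-Zumino term, and the coefficient is $N$.
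\end{corollary}

\begin{proof}
Label the joint eigenspaces of $M$ and the condensate by $\mu$, with dimensions $n_\mu$. The unbroken group is $H=\prod_\mu U(n_\mu)$. Each eigenspace has a connection $\cA_\mu$ defined as in \eqref{eq:WZ}. A background gauge transformation makes the Goldstone fields locally constant, after which the action is a local functional of $A$ invariant under $H$ gauge transformations. Such a functional is the integral of an invariant density plus a Chern-Simons term for $H$ (see \cite{DHoker}). The latter has the form
\begin{equation}\label{eq:general}
\sum_\mu w_\mu\,\CS[\cA_\mu]+\frac1{4\pi}\sum_{\mu,\nu}w'_{\mu\nu}\,\tr\cA_\mu\,d\tr\cA_\nu .
\end{equation}

As in section \ref{sec:sigma}, a generic splitting makes the condensate diagonal and gaps all the Goldstone bosons. Their parity-odd interactions are irrelevant, so their loop contribution to $\kappa$ tends to zero with the splitting. Since $\kappa$ does not depend on the size of the splitting, this contribution vanishes. If flavor $i$ lies in the eigenspace $\mu(i)$, we get
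\begin{equation}
\kappa_{ij}=w_{\mu(i)}\delta_{ij}+w'_{\mu(i)\mu(j)} .
\end{equation}
By Theorem \ref{thm:exact} this equals \eqref{eq:kappa} with $S=\{1,\dots,p\}$ for some $p$. The TFT is unaffected by the splitting, so it is $SU(N)_{p-k}$. Since $\kappa_{ii}$ is constant on each eigenspace, $S$ is a union of eigenspaces.

The term \eqref{eq:general} is specified by an invariant quadratic form on the Lie algebra of $H$. Such a form is determined by its restriction to diagonal matrices, which is $\kappa$. Hence \eqref{eq:general} equals $N\sum_{\mu\subset S}\CS[\cA_\mu]$. Let $Z$ span these eigenspaces. Then $\bigoplus_{\mu\subset S}\cA_\mu$ and $\cA_Z$ are connections on the same bundle, so up to invariant terms we obtain $N\,\CS[\cA_Z]$. The span of $Z$ contains every group before the one cut by $p$ and is orthogonal to every later group. It depends only on the Goldstone fields of that one group.
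\end{proof}

Under this hypothesis, a second broken group could only be an ordinary Landau ordering with no Wess-Zumino term. This is what happens in the example \eqref{eq:octic}, where only the second $\mathbb{CP}^1$ carries one.

\section{Conclusion}\label{sec:conclusion}

We have described the phases of QCD$_3$ for an arbitrary mass matrix. Each is obtained by cutting the ordered list of masses at one place. The position of the cut fixes the Chern-Simons level, and a Grassmannian appears when the cut passes through a group of equal masses. The same structure follows from the scalar duals, the sigma model and the large $N$ expansion, and its topological part follows from the response to background fields whenever the gapped phases are semiclassical.

Some things have not been shown. At finite $N$ we derived the diagram near the equal-mass line and matched it to the large mass limits. That no further phases appear at intermediate splittings remains a conjecture, as it is for two and three groups, although Theorem \ref{thm:exact} applies there too. The finite $N$ thresholds are tree-level expressions. Fluctuations will bend the walls and may make some transitions first order. At large $N$ the function $\Delta$ and the constants $\sigma$ and $b$ are planar quantities which we have not computed.

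The most important open question is whether QCD$_3$ has gapped phases which are not semiclassical. By Corollary \ref{cor:WZ}, a double condensate with two Wess-Zumino terms would have to border on such a phase. It would also be natural to repeat the analysis for orthogonal and symplectic gauge groups.

\end{document}
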